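\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\del{\partial}
\def\minus{\smallsetminus}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[$A$-hypergeometric rank at simple parameters]
{A short proof of the sharp bound for\\
$A$-hypergeometric rank at simple parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

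\begin{abstract}
For a $(d\times n)$-matrix $A$ with $d\geq 3$, Berkesch and
Fern\'andez-Fern\'andez showed that the $A$-hypergeometric system at a simple
parameter has rank less than $(d-1)\vol(A)$, and that the constant $d-1$ is
optimal. We give a simpler proof, based on counting elements of a finite
abelian group. We also reprove their theorem that the parameters of rank at
least $2\vol(A)$ form an affine subspace arrangement of codimension at least
three. No formula for rank jumps is assumed.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Gelfand, Graev, Kapranov, and Zelevinsky \cite{GGZ,GKZ} attached a system of
differential equations to an integer $(d\times n)$-matrix $A=(a_{i,j})$ and a
vector $\beta\in\CC^d$. In the Weyl algebra $D$ with generators
$x_1,\dots,x_n,\del_1,\dots,\del_n$, put $E_i=\sum_j a_{i,j}x_j\del_j$, and let
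$I_A\subseteq\CC[\del]$ be the ideal generated by the binomials
$\del^u-\del^v$ with $Au=Av$. Their \emph{$A$-hypergeometric system} is
\[
M_A(\beta)=D/D\cdot\langle I_A,\,E_1-\beta_1,\dots,E_d-\beta_d\rangle .
\]
Throughout, the columns $a_1,\dots,a_n$ of $A$ are distinct, generate the group
$\ZZ^d$, and lie in an open linear half space.

The \emph{rank} of $M_A(\beta)$ is the dimension of
$\CC(x)\otimes_{\CC[x]}M_A(\beta)$ over $\CC(x)$. Its generic value is the
normalized volume $\vol(A)$ \cite{GKZ,Ado}, and $\beta$ is called
\emph{rank jumping} when the rank is larger. Such parameters were characterized
in \cite{MMW}. The size of the jump was computed by Okuyama \cite{Oku} when
$d=3$ or $\beta$ is \emph{simple} (see Definition~\ref{def:simple}), and by
Berkesch \cite{Ber} in general. Starting from these results, Berkesch and
Fern\'andez-Fern\'andez \cite{BF} proved that
\[
\rank(M_A(\beta))<(d-1)\vol(A)\qquad\text{if $d\geq3$ and $\beta$ is simple,}
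\]
that $d-1$ cannot be replaced by a smaller constant, and that
\[
\cE_2(A)=\{\beta\in\CC^d\mid \rank(M_A(\beta))\geq 2\vol(A)\}
\]
is a finite union of affine subspaces of codimension at least three. We reprove
these three statements, see Theorems~\ref{thm:bound}, \ref{thm:examples},
and~\ref{thm:codim}, respectively.

The proof of the strict inequality in \cite{BF} bounds $\vol(A)$ from below in
terms of the number of columns. It then excludes the borderline cases using a
normality criterion, the Cohen--Macaulay criterion for rank jumps \cite{MMW},
and a reduction for pyramids \cite{SW}. We replace all of these steps by one
observation: the cosets counted by the rank formula give distinct nonzero
elements of a finite group whose order is controlled by $\vol(A)$, see
Lemma~\ref{lem:count}. A reader who accepts the rank formula, as \cite{BF}
does, needs only this lemma and the two paragraphs that prove
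Theorem~\ref{thm:bound}.

We nevertheless prove the formula, see Proposition~\ref{prop:formula}. The two
lemmas behind it also remove the need for the two-face formula and the
stratification of \cite{Ber}, which \cite{BF} uses to study $\cE_2(A)$. Only
two facts about hypergeometric systems are quoted: nothing jumps for a
saturated semigroup, and rank is upper semicontinuous, see
Theorem~\ref{thm:quoted}. The second is needed only for $\cE_2(A)$.

The homological tools are not new. The complex below comes from
\cite{Ado,MMW}, and toric filtrations and the associated vanishing argument
come from \cite{MMW}. The exterior algebra in Lemma~\ref{lem:face} appears in
\cite{Oku,Ber}, and the passage to Laurent polynomials appears in \cite{Ber}.
Lemma~\ref{lem:compare} is a variant of results in \cite{Sai,Ber}. Counting
classes modulo the lattice of a simplex is familiar from the series solutions
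of \cite{GKZ}. The matrices of Section~\ref{sec:examples} are those of
\cite{BF}; we make two small corrections to their description, see
Remark~\ref{rem:corrections}.

Without simplicity, the ratio of rank to volume can grow exponentially in $d$
\cite{Fer}. For $d=3$ it is always less than $2$ by \cite{BF3}, whose proof
refers to \cite{BF} for the simple case.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A lower bound for the normalized volume}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that cosets which avoid the semigroup $\NN A$ force
$\vol(A)$ to be large, see Lemma~\ref{lem:count}.

For a set $F$ of columns of $A$, let $\Delta_F$ be the convex hull of
$F\cup\{0\}$. Let $\vol(F)$ be its volume in $\RR F$, normalized so that the
simplex spanned by $0$ and a basis of $\ZZ F$ has volume one; in particular,
$\vol(\varnothing)=1$. A \emph{face} $F\preceq A$ is the set of all columns on
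a face of the cone $\RR_{\geq0}A$, and $\codim(F)=d-\dim(\RR F)$.

\begin{definition}
A \emph{$\beta$-coset} of a face $F$ is a set $u+\ZZ F$ with
$u\in\ZZ^d\cap(\beta+\CC F)$. It is \emph{missing} if it is disjoint from
$\NN A$. Write $m_F$ for the number of missing $\beta$-cosets of $F$, and
$\EE_F^\beta$ for their union.
\end{definition}

A face $F$ has at most $[\ZZ^d\cap\RR F:\ZZ F]$ $\beta$-cosets, so there are
finitely many $\beta$-cosets in all.

\begin{lemma}\label{lem:count}
If $G\preceq A$, $\beta\in\RR_{\geq0}A+\CC G$, and $m_G\geq1$, then
\[
(m_G+1)\vol(G)<\vol(A).
\]
\end{lemma}

\begin{proof}
By Carath\'eodory's theorem in $\RR^d/\RR G$, there is a set $\sigma$ of
columns that maps bijectively to a basis of $\RR^d/\RR G$ and satisfies
$\beta\in\RR_{\geq0}\sigma+\CC G$. Let $\lambda(u)$ be the coordinate vector of
$u$ modulo $\CC G$ in this basis. On $\EE_G^\beta$, the map $\lambda$ is
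constant with nonnegative entries. Put $\Lambda=\ZZ G\oplus\ZZ\sigma$ and
$\Gamma=\ZZ^d/\Lambda$. With respect to $\Lambda$, the polytope
$\Delta_{G\cup\sigma}$ is an iterated pyramid of height one over $\Delta_G$, so
it has volume $\vol(G)$. Since it lies in $\Delta_A$,
\begin{equation}\label{eqn:group}
|\Gamma|\cdot\vol(G)\leq\vol(A).
\end{equation}

An element of $\Lambda$ on which $\lambda$ vanishes lies in $\ZZ G$. Hence
$\EE_G^\beta$ meets exactly $m_G$ classes of $\Gamma$. Moreover,
\begin{equation}\label{eqn:avoid}
\text{$\EE_G^\beta$ avoids the class of each $a\in\NN A$ for which all entries
of $\lambda(a)$ are less than $1$.}
\end{equation}
Indeed, if $u\in\EE_G^\beta$ and $u-a\in\Lambda$, then the entries of
$\lambda(u-a)$ are integers greater than $-1$. Thus
$u\in a+\NN\sigma+\ZZ G$, which is impossible because $u+\ZZ G$ is missing.

Taking $a=0$ gives $m_G+1\leq|\Gamma|$, so we are done if \eqref{eqn:group} is
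strict. Otherwise $\Delta_A=\Delta_{G\cup\sigma}$. As $|\Gamma|\geq2$, some
column $a$ lies outside $\Lambda$. It belongs to
$\Delta_{G\cup\sigma}\minus\sigma$, so all entries of $\lambda(a)$ are less
than $1$. Now \eqref{eqn:avoid} excludes a second class, and $m_G+1<|\Gamma|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rank and volume at a simple parameter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Cosets and the rank}
In this subsection, we derive the rank formula of \cite{Oku,Ber} for simple
parameters from the saturated case, see Proposition~\ref{prop:formula}.

\begin{definition}\label{def:simple}
A rank jumping parameter $\beta$ is \emph{simple} for $G\preceq A$ if every
missing $\beta$-coset, of any face, is contained in $\EE_G^\beta$.
\end{definition}

An inclusion $u+\ZZ F\subseteq\EE_G^\beta$ forces $F\subseteq G$. So the
condition says that all maximal missing $\beta$-cosets are cosets of $\ZZ G$,
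which is \cite[Definition~2.1]{BF}.

Let $K=\CC(x)$. On the $K$-vector space with basis $\{t^u\mid u\in\ZZ^d\}$,
define commuting linear operators
\begin{equation}\label{eqn:theta}
\theta_i(t^u)=(u_i-\beta_i)\,t^u+\sum_{j=1}^n a_{i,j}x_j\,t^{u+a_j},
\qquad i=1,\dots,d.
\end{equation}
Call $U\subseteq\ZZ^d$ \emph{stable} if $U+\NN A\subseteq U$. The span $K[U]$
of the corresponding monomials is then preserved by the $\theta_i$. If
$V\subseteq U$ are stable and $X=U\minus V$, the $\theta_i$ act on
$K[X]=K[U]/K[V]$ by \eqref{eqn:theta}, with monomials outside $X$ deleted. Let
$H_i(X)$ be the Koszul homology of $\theta_1,\dots,\theta_d$ on $K[X]$, and let
$h_i(X)=\dim_KH_i(X)$. This is the Euler--Koszul homology of \cite{MMW},
tensored with $K$. A long exact sequence relates the homologies of $V$, $U$,
and $X$. Translating $X$ and $\beta$ by the same lattice vector does not change
the homology.

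The rule $\del^v\mapsto t^{Av}$ identifies $K\otimes_{\CC[x]}D/DI_A$ with
$K[\NN A]$ and sends $\del^v(E_i-\beta_i)$ to $\theta_i(t^{Av})$. Therefore
\[
\rank(M_A(\beta))=h_0(\NN A).
\]

\begin{theorem}[\cite{Hoc,Ado,MMW}]\label{thm:quoted}
Let $Q=\ZZ^d\cap\RR_{\geq0}A$.
\begin{enumerate}
\item[(a)] For every $\beta$, we have $h_0(Q)=\vol(A)$ and $h_i(Q)=0$ for
$i>0$.
\item[(b)] For every $k$, the set $\{\beta\mid\rank(M_A(\beta))\geq k\}$ is
Zariski closed.
\end{enumerate}
\end{theorem}

For (a), the ring $\CC[Q]$ is Cohen--Macaulay \cite[Theorem~1]{Hoc}, so the
higher homology vanishes and $h_0(Q)$ is independent of $\beta$
\cite[Theorems~6.6 and~9.1]{MMW}; its generic value is $\vol(A)$ \cite{Ado}.
See also \cite{Fu} for a direct treatment. Part (b) is
\cite[Theorem~2.6 and Section~7]{MMW}.

\begin{lemma}\label{lem:face}
Let $X$ be as above, and suppose that $X\subseteq u+\ZZ F$ for some
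$u\in\ZZ^d$ and $F\preceq A$. If $u+\ZZ F$ is not a $\beta$-coset, then
$H_\bullet(X)=0$. Otherwise,
\[
H_\bullet(X)\cong H^F_\bullet(X-u)\otimes_K
\textstyle\bigwedge^\bullet K^{\codim(F)},
\]
where $H^F$ is formed over $K$ with the matrix $F$, the lattice $\ZZ F$, and
the parameter $\beta-u$.
\end{lemma}

\begin{proof}
On $K[X]$, the terms of \eqref{eqn:theta} with $a_j\notin F$ are deleted. So if
a linear form $\ell$ vanishes on $F$, then $\ell(\theta)$ acts as the scalar
$\ell(u-\beta)$. In the first case one of these scalars is nonzero, and the
Koszul complex is exact. In the second case, after a linear change of the
$\theta_i$, $\codim(F)$ of them are zero and the others are the operators
\eqref{eqn:theta} for $F$ and $\beta-u$.
\end{proof}

Suppose that $V\subseteq U$ are stable and that $\CC[U]/\CC[V]$ is finitely
generated over $\CC[\NN A]$. This module has a $\ZZ^d$-graded prime filtration,
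and the quotients of $\CC[\NN A]$ by graded primes are the rings $\CC[\NN F]$
with $F\preceq A$. Hence a finite chain of stable sets leads from $V$ to $U$,
with successive differences of the form $u+\NN F$. We call these the
\emph{pieces} of a \emph{toric filtration}. For each piece,
\begin{equation}\label{eqn:piece}
(u+\ZZ F)\cap V=\varnothing,
\end{equation}
since $u+f-f'\in V$ with $f,f'\in\NN F$ would give $u+f\in V$.

\begin{lemma}\label{lem:compare}
Two stable sets that meet the same $\beta$-cosets have isomorphic homology.
\end{lemma}

\begin{proof}
Comparing each set with their union, we may assume that they are nested, say
$V\subseteq U$. It suffices to show that $H_\bullet(U\minus V)=0$. Homology
commutes with direct limits, so we may assume that $\CC[U]/\CC[V]$ is finitely
generated. For a piece $u+\NN F$ of a toric filtration, $u+\ZZ F$ meets $U$ but
not $V$, and so it is not a $\beta$-coset. By Lemma~\ref{lem:face}, every piece
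has zero homology.
\end{proof}

Some translate of $Q$ meets all of the finitely many $\beta$-cosets. By
Lemma~\ref{lem:compare}, Theorem~\ref{thm:quoted}(a) therefore holds with
$\ZZ^d$ in place of $Q$. Applying this to the matrix $F$ and using
Lemma~\ref{lem:face}, we obtain
\begin{equation}\label{eqn:coset}
h_i(u+\ZZ F)=\binom{\codim(F)}{i}\vol(F)
\qquad\text{for every $\beta$-coset $u+\ZZ F$.}
\end{equation}

\begin{prop}[\cite{Oku,Ber}]\label{prop:formula}
Let $G\preceq A$ have codimension $c$. If every missing $\beta$-coset lies in
$\EE_G^\beta$, then
\[
h_0(\NN A)=\vol(A)+(c-1)\,m_G\vol(G)
\qquad\text{and}\qquad
h_1(\NN A)=\binom c2\,m_G\vol(G).
\]
\end{prop}

\begin{proof}
Write $\EE=\EE_G^\beta$. Choose a real linear form $\ell$ that is zero on $G$
and positive on the other columns, and set
\[
U=\NN A\cup\{u\in\ZZ^d\mid\ell(u)\geq\operatorname{Re}\ell(\beta)\},
\qquad V=U\minus\EE .
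\]
Both sets are stable, because $\EE$ is a union of cosets of $\ZZ G$ on which
$\ell=\ell(\beta)$, and it is disjoint from $\NN A$. By hypothesis, $V$ meets
the same $\beta$-cosets as $\NN A$, while $U$ meets all of them. By
Lemma~\ref{lem:compare}, the long exact sequence of $V\subseteq U$ gives
$H_1(\NN A)\cong H_2(\EE)$ and
\[
0\to H_1(\EE)\to H_0(\NN A)\to H_0(\ZZ^d)\to H_0(\EE)\to0 .
\]
The module $K[\EE]$ is the direct sum of the modules of its $m_G$ cosets, so
\eqref{eqn:coset} yields both formulas.
\end{proof}

\subsection{Two upper bounds for the rank}
In this subsection, we apply Lemma~\ref{lem:count} twice, first at simple
parameters and then in codimension two, see Theorems~\ref{thm:bound}
and~\ref{thm:codim}.

\begin{theorem}[{\cite[Corollary~2.3]{BF}}]\label{thm:bound}
If $d\geq3$ and $\beta$ is simple, then
\[
\rank(M_A(\beta))<(d-1)\vol(A).
\]
\end{theorem}

\begin{proof}
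Let $\beta$ be simple for $G$, and put $c=\codim(G)$. Since the rank jumps,
Proposition~\ref{prop:formula} gives $m_G\geq1$ and $c\geq2$. Choose
$u\in\EE_G^\beta$. If $u\notin\RR_{\geq0}A+\RR G$, then the inner normal of
some facet $F\supseteq G$ is negative at $u$. In that case $u+\ZZ F$ is a
missing $\beta$-coset of dimension $d-1>d-c$, so it cannot lie in
$\EE_G^\beta$, contrary to simplicity. Hence
$\beta\in u+\CC G\subseteq\RR_{\geq0}A+\CC G$, and Lemma~\ref{lem:count} gives
\[
\rank(M_A(\beta))=\vol(A)+(c-1)\,m_G\vol(G)<c\cdot\vol(A).
\]

This suffices unless $c=d$. Then $G=\varnothing$ and $m_G=\vol(G)=1$, so the
same lemma gives $\vol(A)\geq3$. The jump is $d-1<3(d-2)\leq(d-2)\vol(A)$.
\end{proof}

\begin{remark}
The auxiliary estimate
$\rank(M_A(\beta))\leq c\cdot\vol(A)-(c-1)(n-|G|-c)$ in
\cite[Corollary~2.3]{BF} is not needed here. For completeness, we recall its
proof, with an explicit order of the columns. Normalize the volume of each
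polytope by the points of $\ZZ^d$ in its span, so that $\Delta_G$ has volume at
least $m_G\vol(G)$. With $\ell$ as in the proof of
Proposition~\ref{prop:formula}, adjoin the columns $a\notin G$ in increasing
lexicographic order of $(\ell(a),a)$. Each lies outside the preceding convex
hull. The $c$ steps that raise the dimension do not lower the volume, and every
other step raises it by at least one. Thus
$m_G\vol(G)\leq\vol(A)-(n-|G|-c)$, and the estimate follows from
Proposition~\ref{prop:formula}.
\end{remark}

For parameters that need not be simple, we compare $\NN A$ with $Q$. Put
$\delta(X)=h_1(X)-h_0(X)$ whenever both terms are finite. By
Theorem~\ref{thm:quoted}(a) and the long exact sequence of $\NN A\subseteq Q$,
\begin{equation}\label{eqn:holes}
\rank(M_A(\beta))=\vol(A)+\delta(Q\minus\NN A).
\end{equation}
If $0\to K[X']\to K[X]\to K[X'']\to0$ is exact, then the last six terms of its
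long exact sequence show that $\delta(X)\leq\delta(X')+\delta(X'')$.

\begin{theorem}[{\cite[Theorem~2.4]{BF}}]\label{thm:codim}
The set $\cE_2(A)$ is a finite union of affine subspaces of codimension at
least three.
\end{theorem}

\begin{proof}
Fix $\beta\in\cE_2(A)$. Let $\cF$ be the set of faces that have a
$\beta$-coset, and let $W=\bigcap_{F\in\cF}\CC F$. Translation by
$w\in\bigcap_{F\in\cF}\ZZ F$ preserves each $\beta$-coset, so $\NN A$ and
$\NN A-w$ meet the same ones. By Lemma~\ref{lem:compare}, the ranks at $\beta$
and $\beta+w$ agree. These $w$ are Zariski dense in $W$, so
$\beta+W\subseteq\cE_2(A)$ by Theorem~\ref{thm:quoted}(b). As $\beta$ varies,
only countably many spaces $\beta+W$ occur, since each is a finite intersection
of spaces $u+\CC F$ with $u\in\ZZ^d$. An irreducible complex variety is not a
countable union of proper subvarieties, so each irreducible component of
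$\cE_2(A)$ is one of the spaces $\beta+W$.

Suppose that $W$ has codimension at most two. Then the proper faces in $\cF$
are facets, except for at most one face $G$, which has codimension two and
spans $W$. Take a toric filtration from $\NN A$ to $Q$, and let $u+\NN F$ be a
piece with nonzero homology. By Lemma~\ref{lem:face} and \eqref{eqn:piece},
$u+\ZZ F$ is a missing $\beta$-coset, so $F$ is a proper face in $\cF$. Now
consider the matrix $F$ with the parameter $\beta-u$. A face of $F$ that has a
missing coset is a proper face of $F$ and belongs to $\cF$. It can only be $G$,
which then has codimension one in $F$. Thus Proposition~\ref{prop:formula}
gives $h^F_0(\NN F)=\vol(F)$ and $h^F_1(\NN F)=0$, and by
Lemma~\ref{lem:face},
\[
\delta(u+\NN F)=(\codim(F)-1)\vol(F).
\]
Hence only pieces $u+\NN G$ can have $\delta\neq0$. By \eqref{eqn:holes} and
subadditivity, the jump at $\beta$ is at most $r\vol(G)$, where $r$ is the
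number of these pieces with nonzero homology. Disjoint translates of $\NN G$
lie in different cosets of $\ZZ G$, so $r\leq m_G$. The jump is positive, so
$r\geq1$ and $\beta\in Q+\CC G$. By Lemma~\ref{lem:count}, the jump is less
than $\vol(A)$, which contradicts $\beta\in\cE_2(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples that approach the bound}\label{sec:examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this section, we show that the constant in Theorem~\ref{thm:bound} is
optimal, by computing the rank at every parameter for the matrices of
\cite[Section~3]{BF}. For integers $d\geq3$ and $b\geq2$, let $A=A_{d,b}$ have
the $2d-1$ columns
\[
e_1,\dots,e_{d-1},\qquad e_1+e_d,\dots,e_{d-1}+e_d,\qquad be_d ,
\]
where $e_1,\dots,e_d$ is the standard basis of $\ZZ^d$.

\begin{theorem}[{cf.\ \cite[Theorem~3.1]{BF}}]\label{thm:examples}
The ratio $\rank(M_{A_{d,b}}(\beta))/\vol(A_{d,b})$ attains its maximum over
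$\CC^d$ exactly on the line $\CC e_d$, where it equals
\[
\frac{(d-1)b+1}{b+d-1}.
\]
The parameter $ze_d$ is simple if and only if $z$ is not a negative integer. In
particular, $\beta=0$ is simple for every $b$, and its ratio tends to $d-1$ as
$b\to\infty$.
\end{theorem}

The polytope $\Delta_A$ is the region between the standard $(d-1)$-simplex and
the graph of the affine function with values $b,1,\dots,1$ at its vertices. The
mean height is $(b+d-1)/d$, so
\[
\vol(A)=b+d-1 .
\]
Here $Q=\NN^d$. Write its points as $(v,k)$ with $v\in\NN^{d-1}$, and let $|v|$
be the sum of the entries of $v$. The points of $\NN A$ are the $(v,r+qb)$ with
$0\leq r\leq|v|$ and $q\in\NN$. Hence, for the face $G=\{be_d\}$,
\begin{equation}\label{eqn:rays}
Q\minus\NN A=\bigsqcup_{(v,r)\in\NN^d,\ |v|<r<b}\big((v,r)+\NN G\big).
\end{equation}

\begin{prop}\label{prop:example-rank}
For $\beta=(w,z)\in\CC^{d-1}\times\CC$,
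\[
\rank(M_A(\beta))-\vol(A)=
\begin{cases}
(d-2)(b-1-|w|)&\text{if $w\in\NN^{d-1}$ and $|w|\leq b-2$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:face}, a ray $(v,r)+\NN G$ has zero homology unless $v=w$. In
that case $h_0=1$ and $h_1=d-1$, by the same lemma and
Theorem~\ref{thm:quoted}(a) for $G$. Filter by the stable sets
$\NN A\cup\{(v,k)\in Q: |v|\geq s\}$ for $s=b-1,\dots,0$. Each successive
quotient is the direct sum of the modules of the rays in \eqref{eqn:rays} with
a fixed value of $|v|$, so at most one quotient has nonzero homology. Thus
$\delta(Q\minus\NN A)$ is $d-2$ times the number of rays with $v=w$, and
\eqref{eqn:holes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
By Proposition~\ref{prop:example-rank}, the rank is largest exactly when $w=0$,
where it is $b+d-1+(d-2)(b-1)=(d-1)b+1>\vol(A)$.

Let $\beta=ze_d$, where $z$ is not a negative integer, and let $u+\ZZ F$ be a
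missing $\beta$-coset. In each coordinate that vanishes on $F$, the integer
vector $u$ agrees with $\beta$ and is therefore nonnegative. After adding to
$u$ a large multiple of the sum of the columns of $F$, we have
$u+\NN F\subseteq Q\minus\NN A$. By \eqref{eqn:rays}, $|v|$ is bounded on this
set, so $F\subseteq G$. It also follows from \eqref{eqn:rays} that $u+\ZZ G$ is
disjoint from $\NN A$. Hence $u+\ZZ F\subseteq\EE_G^\beta$, and $\beta$ is
simple for $G$.

If $z$ is a negative integer, then $\ZZ^{d-1}\times\{z\}$ and $e_d+\ZZ G$ are
both missing $\beta$-cosets. No proper face contains both of their faces, so
$\beta$ is not simple.
\end{proof}

\begin{remark}\label{rem:corrections}
The arXiv version of \cite{BF} treats every point of $\CC e_d$ as simple. As
just shown, the points $-e_d,-2e_d,\dots$ are exceptions, although the rank is
maximal there too. Also, the list of rank jumping lines in the proof of
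\cite[Proposition~3.5]{BF} includes only those $w$ with at most one nonzero
entry. Proposition~\ref{prop:example-rank} gives further lines when $b\geq4$.
Neither point affects the bound or its sharpness.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
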